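\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\Fitt}{Fitt}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\def\Z{\mathbf{Z}}
\def\Q{\mathbf{Q}}
\def\C{\mathbf{C}}
\def\A{\mathbf{A}}
\def\T{\mathbf{T}}
\def\N{\mathrm{N}}
\def\Qb{\overline{\mathbf{Q}}_p}
\def\cO{\mathcal{O}}
\def\cD{\mathcal{D}}
\def\cG{\mathcal{G}}
\def\cH{\mathcal{H}}
\def\cI{\mathcal{I}}
\def\cM{\mathcal{M}}
\def\cP{\mathcal{P}}
\def\cU{\mathcal{U}}
\def\cW{\mathcal{W}}
\def\fm{\mathfrak{m}}
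\def\fn{\mathfrak{n}}
\def\fp{\mathfrak{p}}
\def\fq{\mathfrak{q}}
\def\fP{\mathfrak{P}}
\def\sV{\mathsf{V}}
\def\lra{\longrightarrow}
\newcommand{\smat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\begin{document}

\title{A Short Proof of the Brumer--Stark Conjecture over $\Z$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Brumer--Stark conjecture and of the formula of Dasgupta, Kakde, Silliman, and Wang for the Fitting ideal of a Ritter--Weiss module, at every prime $p$. No version of Ribet's Lemma for residually indistinguishable characters is needed. We run the classical argument with denominators and observe that the denominators stay bounded in cyclic extensions of prime conductor. At $p=2$, one such extension of large degree then removes them.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

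Let $H$ be a CM field that is a finite abelian extension of a totally real field $F$. For each prime $\fp$ of $F$ that splits completely in $H$, the Brumer--Stark conjecture predicts a $\fp$-unit of $H$ whose divisor is given by the values at $s=0$ of the $L$-functions of $H/F$. Dasgupta and Kakde \cite{dk} proved this after inverting $2$. The prime $2$ was settled by Dasgupta, Kakde, Silliman, and Wang \cite{dksw}, who deduced the conjecture from a formula for the Fitting ideal of a Ritter--Weiss module. To our knowledge theirs is the only proof at $2$.

The obstacle at $p=2$ is that an odd character can be congruent to the trivial character. It is overcome in \cite{dksw} by a new form of Ribet's Lemma, whose proof uses matrix invariant theory, rational cohomology, and Buchsbaum--Rim complexes. In this paper we show that the classical form of Ribet's Lemma suffices, once an auxiliary prime is introduced. We also shorten the construction of the Eisenstein congruence. The argument covers all $p$, so it reproves the odd case as well.

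We begin with the statements, and then describe the method and its sources.

\subsection{The Brumer--Stark Conjecture}

Put $n=[F:\Q]$ and $G=\Gal(H/F)$, and let $c\in G$ be complex conjugation. Write $S_\infty$ for the set of real places of $F$ and $S_p$ for the set of primes above $p$. For disjoint finite sets $\Sigma,\Sigma'$ of places of $F$ and a character $\chi$ of $G$, put
\[
L_{\Sigma,\Sigma'}(\chi,s)=L(\chi,s)\prod_{v\in\Sigma\setminus S_\infty}(1-\chi(v)\N v^{-s})\prod_{v\in\Sigma'\setminus S_\infty}(1-\chi(v)\N v^{1-s}).
\]
Here $L(\chi,s)$ is primitive, and $\chi(v)=0$ if $\chi$ is ramified at $v$. For $x$ in a group ring of $G$ we write $x(\chi)=\chi^{-1}(x)$. The Stickelberger element is defined by
\[
\Theta_{\Sigma,\Sigma'}(\chi)=L_{\Sigma,\Sigma'}(\chi,0)\quad\text{for all }\chi .
\]
It lies in $\Q[G]$ by the theorem of Siegel and Klingen. Call $\Sigma'$ \emph{torsion-free} if no root of unity $\zeta\ne1$ of $H$ is congruent to $1$ modulo all primes above $\Sigma'$.

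\begin{theorem}[Brumer--Stark Conjecture]\label{t:bs}
Let $S,T$ be disjoint finite sets of places of $F$, where $S$ contains the real and the ramified places and $T$ is torsion-free. Let $\fP$ be a prime of $H$ above a completely split prime $\fp\notin S\cup T$. Then there is an element $u\in H^*$ that has absolute value $1$ at every finite or infinite place not above $\fp$, is congruent to $1$ modulo every prime above $T$, and satisfies
\[
\sum_{\sigma\in G}\chi(\sigma)\ord_{\sigma^{-1}\fP}(u)=L_{S,T}(\chi,0)\quad\text{for all characters $\chi$ of $G$.}
\]
\end{theorem}

The displayed condition says that $(u)=\fP^{\Theta_{S,T}}$.

\subsection{Ritter--Weiss Modules}

Following \cite{dksw}, we call the pair $(\Sigma,\Sigma')$ \emph{$p$-admissible} if:
\begin{itemize}
\item $\Sigma\ne\emptyset$, $\Sigma\cup\Sigma'\supset S_\infty$, and $\Sigma'$ is torsion-free;
\item a prime ramified in $H/F$ lies in $\Sigma$ if it divides $p$, and in $\Sigma'$ otherwise.
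\end{itemize}
Such a pair has a Ritter--Weiss module $\nabla_\Sigma^{\Sigma'}(H)$ \cite{rw,dk,dksw}, whose definition is recalled in \S\ref{s:rw}. For a $\Z[G]$-module $M$, put $M_p=M\otimes\Z_p$ and $M_-=M/(1+c)M$. The main theorem of \cite{dksw} is the following.

\begin{theorem}\label{t:main}
Let $p$ be any prime, let $(\Sigma,\Sigma')$ be $p$-admissible, and put $t=|S_\infty\cap\Sigma'|$. Then
\[
\Fitt_{\Z_p[G]_-}\bigl(\nabla_\Sigma^{\Sigma'}(H)_{p,-}\bigr)=(\Theta_{\Sigma,\Sigma'}/2^t).
\]
\end{theorem}

The integrality of the right side will come out of the proof.

\subsection{Ribet's Method with Denominators}

It is easy to reduce to the case $\Sigma\supset S_\infty$, in which the Fitting ideal has a generator $\Delta$. By the class number formula, it is then enough to show that $z=\Delta/\Theta_{\Sigma,\Sigma'}$ is integral.

In Ribet's method \cite{ribet,mw,wiles}, an Eisenstein congruence produces a Galois representation $\rho$ whose trace is congruent to $1+\psi$, where $\psi(g)=g^{-1}$ takes values in the group ring. One chooses $\tau$ such that $\psi(\tau)-1$ is a unit, diagonalizes $\rho(\tau)$, and reads off a cocycle from the upper right entry of $\rho$. If $\psi(\tau)-1$ is not a unit, one can still diagonalize over a field and clear denominators. The outcome is that
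\begin{equation}\label{e:idea}
(\tau-1)^Cz\ \text{ is integral for every }\tau\in G .
\end{equation}
Taking $\tau=c$ settles the case of odd $p$.

The exponent $C$ depends only on $n$ and on the number of generators of a Galois group with restricted ramification. For $p=2$, adjoin to $H$ a real cyclic field of degree $2^m$ and prime conductor, with Galois group $\langle\gamma\rangle$. Only one new rational prime ramifies, so $C$ does not grow with $m$. By (\ref{e:idea}), the ratio $z'$ for the larger field is made integral both by $2^C$ and by $(\gamma-1)^C$. When $m\geq 2C$, it is therefore made integral by
\[
\sum_{i=0}^{2^m-1}\gamma^i=(1+\gamma)(1+\gamma^2)\cdots(1+\gamma^{2^{m-1}})\in(2,\gamma-1)^m .
\]
This says exactly that $z$ is integral.

A second simplification is that we never construct a cusp form. We cancel only one of the two parts of the constant term of a weight one Eisenstein series. The Eisenstein series that survive have their ordinary line in a position that does no harm in Ribet's Lemma. This removes the case distinctions and the extra congruences of \cite{dk,dksw}. Our Hecke algebra is also reduced.

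\subsection{Earlier Work}

The outline of the proof is that of \cite{dk,dksw}. From these papers we borrow the group ring valued Eisenstein series, the use of the operator $\prod(U_v-\psi(v))$ at unramified primes above $p$, the cocycle description of $\nabla$, and the passage from an inclusion to an equality. The use of $U_v$ is akin to ``doubling'' in weight one \cite{cg}. We prove everything that we need along these lines, and we quote no result of \cite{dk} or \cite{dksw}.

Auxiliary cyclic extensions of large $p$-power degree were introduced into this subject by Wiles \cite{wilesb} in order to avoid trivial zeroes; see also Greither \cite{greither}, and more recently \cite{gp,kumar}. In \cite{bbds,dks}, compatibility in towers is used to pass from the theorems of \cite{dk,dksw} to the equivariant Tamagawa number conjecture. Our descent is in the same spirit. What appears to be new is its use to circumvent residual indistinguishability.

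Besides class field theory and the standard theory of Hilbert modular forms, we use the Galois representations of ordinary forms \cite{wilesord} and two existence theorems for modular forms due to Silliman (Theorem~\ref{t:sil}). Both are also inputs to \cite{dk,dksw}. As in \cite{dksw}, the case $F=\Q$ of Theorem~\ref{t:bs} is taken from the classical theory of Gauss sums.

\subsection*{Notation}
Let $G_F$ be the absolute Galois group of $F$. For each place $v$ fix a decomposition group $\cG_v\subset G_F$. Its image in $G$ is $G_v$, with inertia group $I_v$ and arithmetic Frobenius $\sigma_v$. The sum of the elements of a subgroup $I\subset G$ is $\N I$, and $e_v=\N I_v/|I_v|$. By local class field theory,
\begin{equation}\label{e:tame}
(\N v-1)e_v\in\Z_p\cdot\N I_v\qquad(v\nmid p).
\end{equation}
We fix an isomorphism $\C\cong\Qb$. Recall that Fitting ideals commute with base change, lie in the annihilator, and grow under surjections. They also satisfy $\Fitt(N_0)\Fitt(N/N_0)\subset\Fitt(N)$ for $N_0\subset N$.

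\section{Ritter--Weiss Modules and Brumer--Stark}

In this section we list the properties of $\nabla$ that we use, and we deduce Theorem~\ref{t:bs} from Theorem~\ref{t:main}. We then reduce Theorem~\ref{t:main} to a precise form of (\ref{e:idea}).

\subsection{Properties of Ritter--Weiss Modules}\label{s:prop}

Let $\Sigma_H$ be the set of places of $H$ above $\Sigma$, and let $X_\Sigma$ be the group of divisors of degree zero on $\Sigma_H$. Let $\cO^*_{H,\Sigma,\Sigma'}$ be the group of $\Sigma$-units congruent to $1$ modulo the primes above $\Sigma'$. Let $\Cl_\Sigma^{\Sigma'}(H)$ be the ray class group modulo the product of those primes, divided by the classes of the primes in $\Sigma_H$. The next two propositions are proved in \S\ref{s:rw}.

\begin{prop}\label{p:pres}
Let $(\Sigma,\Sigma')$ be $p$-admissible with $\Sigma\supset S_\infty$.
\begin{enumerate}
\item There is an exact sequence $0\to\Cl_\Sigma^{\Sigma'}(H)\to\nabla_\Sigma^{\Sigma'}(H)\to X_\Sigma\to0$.
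\item There is an exact sequence
\[
0\lra(\cO^*_{H,\Sigma,\Sigma'})_p\lra\Z_p[G]^r\xrightarrow{\ D\ }\Z_p[G]^r\lra\nabla_\Sigma^{\Sigma'}(H)_p\lra0 .
\]
We write $\Delta=\det D$, which generates the Fitting ideal.
\item Adding a prime $v\notin\Sigma\cup\Sigma'$ to $\Sigma'$ multiplies the ideal $(\Delta)$ by $1-\N v\,\sigma_v^{-1}$.
\item Let $\fP$ lie above a completely split prime $\fp\notin\Sigma\cup\Sigma'$. There is a column $y\in\Z_p[G]^r$ with trivial image in $(X_\Sigma)_p$ such that the kernel of the matrix $(D\,|\,y)$ is $(\cO^*_{H,\Sigma\cup\{\fp\},\Sigma'})_p$. The last coordinate of an element $u$ of this kernel is $\sum_\sigma\ord_{\sigma\fP}(u)\sigma$.
\end{enumerate}
\end{prop}

Now let $(\Sigma,\Sigma')$ be any $p$-admissible pair. Let $\cD=(D_i)$ be a nonempty finite family of closed subgroups of $G_F$ that includes $\cG_v$ for each finite $v\in\Sigma$. For a finite $\Z_p[G]$-module $N$, consider the tuples $(\kappa,(x_i))$ such that:
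\begin{itemize}
\item $\kappa\colon G_F\to N$ is a continuous $1$-cocycle, unramified at each prime outside $\Sigma\cup(\Sigma'\setminus S_p)$;
\item $x_i\in N$, and $\kappa(g)=(g-1)x_i$ for all $g\in D_i$.
\end{itemize}
Each $x\in N$ gives such a tuple, with $\kappa(g)=(g-1)x$ and all $x_i=x$. Let $H^1_\cD(N)$ be the group of all tuples modulo these.

Every such $\kappa$ factors through the finite group $\Gamma=\Gal(\widetilde H/F)$, where $\widetilde H$ is the ray class field of $H$ modulo the primes above $\Sigma'$. Hence
\[
H^1_\cD(N)=\Hom_{\Z_p[G]}(M_\cD,N)
\]
for a finitely generated $\Z_p[G]$-module $M_\cD$, which this property determines. It has generators $\kappa(g)$ for $g\in\Gamma$ and $x_i$. The relations are the cocycle identity, the two conditions above, and $x_{i_0}=0$ for one chosen index $i_0$.

\begin{prop}\label{p:coc}
We have $\nabla_\Sigma^{\Sigma'}(H)_p\cong M_\cD$ for $\cD=(\cG_v)_{v\in\Sigma}$.
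\end{prop}

\begin{lemma}\label{l:change}
The following hold.
\begin{enumerate}
\item Adjoining to $\cD$ the closed subgroup generated by $\tau\in G_F$ multiplies $\Fitt(M_\cD)$ by $\tau-1$.
\item Moving a real place from $\Sigma'$ to $\Sigma$ multiplies $\Fitt(\nabla_\Sigma^{\Sigma'}(H)_p)$ by $1-c$. Adding a prime $v\notin\Sigma\cup\Sigma'$ to $\Sigma$ multiplies it by $1-\sigma_v^{-1}$.
\item If $K$ is a CM field between $F$ and $H$, then $\nabla_\Sigma^{\Sigma'}(K)_p$ is the module of $\Gal(H/K)$-coinvariants of $\nabla_\Sigma^{\Sigma'}(H)_p$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1), the presentation gains one generator $x$ and one relation $\kappa(\tau)=(\tau-1)x$, and $x$ occurs in no other relation. Each operation in (2) has the same effect on $H^1_\cD$ as (1), with $\tau$ a complex conjugation or a Frobenius element. For (3), note that the definition of $H^1_\cD(N)$ does not mention $H$.
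\end{proof}

Since $1-c=2$ is a nonzerodivisor in $\Z_p[G]_-$, part (2) reduces Theorem~\ref{t:main} to the case $t=0$. \emph{Outside \S\ref{s:rw}, we assume from now on that $\Sigma\supset S_\infty$.}

\subsection{Brumer--Stark}

We produce the unit by Cramer's rule, as in \cite{bks}. We then change the Euler factors by an expansion like that of Kurihara in \cite[Lemma 3.4]{dk}.

\begin{proof}[Proof of Theorem~\ref{t:bs}, assuming Theorem~\ref{t:main}]
For $F=\Q$ this is Stickelberger's theorem on Gauss sums \cite[Ch.~IV, \S6]{tate}, so let $n\ge2$. Let $\cU_H$ be the group of $u\in H^*$ that have absolute value $1$ away from $\fp$ and are congruent to $1$ above $T$. Let $\cI_H$ be the ideal of those $a\in\Z[G]$ for which $\fP^a$ has a generator in $\cU_H$. We will show that $\Theta_{S,T}\in2^{n-2}(\cI_H)_p$ for every $p$. This proves the theorem, with the same extra power of $2$ as in \cite{dksw}.

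We first claim that
\begin{equation}\label{e:claim}
\Theta_{\Sigma,\Sigma'}\in2^{n-2}(\cI_H)_p
\end{equation}
whenever $(\Sigma,\Sigma')$ is $p$-admissible, $\Sigma'\supset T$, and $\fp\notin\Sigma\cup\Sigma'$. The signed maximal minors of $(D\,|\,y)$ form a vector $u$ in its kernel, with last coordinate $\Delta$. The cokernel of $(D\,|\,y)$ surjects onto $(X_\Sigma)_p$, so the coordinates of $u$ lie in $\Fitt((X_\Sigma)_p)$. This has two consequences.
\begin{itemize}
\item The module $X_\Sigma$ surjects onto $(\Z[G]/(1-c))^{n-1}$. So $u$ is divisible by $(1-c)^{n-1}=2^{n-2}(1-c)$.
\item Since $|\Sigma|\ge2$, every character trivial on some $G_v$ with $v\in\Sigma$ occurs in $X_\Sigma\otimes\C$. So $\N G_v$ kills $u$ for each $v\in\Sigma$.
\end{itemize}
An element of $H^*$ killed by $\N G_v$ has absolute value $1$ above $v$. As $\Z_p$ is flat over $\Z$, we get $u/2^{n-2}\in(\cU_H)_p$, and so $\Delta\in2^{n-2}(\cI_H)_p$. Both $\Delta$ and $\Theta_{\Sigma,\Sigma'}$ vanish at even characters, so Theorem~\ref{t:main} gives $\Theta_{\Sigma,\Sigma'}\in\Delta\Z_p[G]$. This proves (\ref{e:claim}).

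Now let $J_0$ be the set of ramified primes not above $p$, and put $\Sigma=S\setminus J_0$. Writing $1-\sigma_v^{-1}e_v=(1-\N v\,\sigma_v^{-1}e_v)+(\N v-1)\sigma_v^{-1}e_v$, we find
\[
\Theta_{S,T}=\sum_{J\subset J_0}\Theta_{\Sigma,\,T\cup(J_0\setminus J)}\prod_{v\in J}(\N v-1)\sigma_v^{-1}e_v .
\]
Fix $J$, and let $I$ be generated by the $I_v$ with $v\in J$. By (\ref{e:tame}), the term indexed by $J$ is a $\Z_p[G]$-multiple of $\N I\cdot\Theta_{\Sigma,T\cup(J_0\setminus J)}$. If $c\in I$, this element is zero. Otherwise $K=H^I$ is a CM field, and $(\Sigma,T\cup(J_0\setminus J))$ is $p$-admissible for $K$. We have $\cU_K\subset\cU_H$ and $(\fP\cap K)\cO_H=\fP^{\N I}$. So (\ref{e:claim}) for $K$ shows that the term lies in $2^{n-2}(\cI_H)_p$.
\end{proof}

\subsection{Character Group Rings}

Let $(\Sigma,\Sigma')$ be $p$-admissible, and write $\Theta=\Theta_{\Sigma,\Sigma'}$. Let $\cO$ be the valuation ring of a finite extension of $\Q_p$ that contains the values of the characters under discussion. By faithful flatness we may enlarge $\cO$ at will. Put
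\[
\Psi=\{\chi:\chi(G_v)\ne1\text{ for all }v\in\Sigma\}.
\]
The characters in $\Psi$ are odd. For odd $\chi$, each of $\Theta(\chi)$ and $\Delta(\chi)$ is nonzero exactly when $\chi\in\Psi$; for $\Delta$ this follows from Proposition~\ref{p:pres}(1).

Let $R_\Psi$ be the image of $\cO[G]$ in $\prod_{\chi\in\Psi}\cO$ under $x\mapsto(x(\chi))_\chi$. It is a product of local rings, which we call its \emph{components}. Two characters belong to the same component exactly when their quotient has $p$-power order. Put
\[
z=\Delta/\Theta\in R_\Psi[1/p].
\]

\begin{theorem}\label{t:incl}
For every $H/F$ and every $p$-admissible pair with $\Sigma\supset S_\infty$, we have $z\in R_\Psi$.
\end{theorem}

\subsection{Inclusion Implies Equality}

We need the following form of the class number formula, which also appears in \cite[\S2.5]{dksw}. It does not require admissibility.

\begin{lemma}\label{l:cnf}
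If $\Sigma'$ is torsion-free and $c\in G_v$ for all $v\in\Sigma$, then
\[
\prod_{\chi\ \mathrm{odd}}L_{\Sigma,\Sigma'}(\chi,0)=\pm\,2^{|\Sigma_H|-1}\,|\Cl_\Sigma^{\Sigma'}(H)_-| .
\]
\end{lemma}

\begin{proof}
Let $H^+$ be the fixed field of $c$. By the class number formula at $s=0$ \cite[\S1]{gross}, the left side is, up to sign, the ratio of the $(\Sigma,\Sigma')$-class numbers of $H$ and $H^+$ times the ratio of their $(\Sigma,\Sigma')$-regulators.

Suppose that $x\in H^*$ is congruent to $1$ above $\Sigma'$ and that $c$ fixes the ideal $(x)$. Then $x/x^c$ has absolute value $1$ everywhere, so it is a root of unity, so it equals $1$. Since $c$ fixes each place in $\Sigma_H$, it follows that $H$ and $H^+$ have the same $(\Sigma,\Sigma')$-units. The ratio of regulators is therefore $2^{|\Sigma_H|-1}$.

It also follows that $\Cl_\Sigma^{\Sigma'}(H^+)\to\Cl_\Sigma^{\Sigma'}(H)$ is injective. The norm map in the other direction is surjective, because $H/H^+$ is ramified at infinity. Thus $\Cl_\Sigma^{\Sigma'}(H^+)\cong(1+c)\Cl_\Sigma^{\Sigma'}(H)$, which gives the ratio of class numbers.
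\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}, assuming Theorem~\ref{t:incl}]
It suffices to show that $z$ is a unit of $R_\Psi$. Indeed, $z$ then lifts to a unit $\tilde z$ of the semilocal ring $\cO[G]_-$, and $\Delta=\tilde z\Theta$ holds at every odd character.

Put $\delta(\chi)=\ord_pz(\chi)\ge0$ for $\chi\in\Psi$. This number depends only on $\chi$ as a totally odd character of $G_F$. For by Lemma~\ref{l:change} and Proposition~\ref{p:pres}(3), it is unchanged when we replace $H$ by the field $H_\chi$ cut out by $\chi$, delete the unramified primes from $\Sigma$, and enlarge $\Sigma'$. We must show that $\delta$ is identically zero.

\emph{Step 1. If $\chi/\chi'$ has $p$-power order and $\delta(\chi')=0$, then $\delta(\chi)=0$.}
Suppose first that at each $v\mid p$ the two characters are either both unramified or both nontrivial on $\cG_v$. Take $H=H_\chi H_{\chi'}$, with $\Sigma$ as small as possible. Then $\chi$ and $\chi'$ belong to one component. This is a local ring containing the image of $z$, so the assertion holds.

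In general, choose a totally even character $\eta$ of $p$-power order, unramified above $p$, such that each $\eta(v)$ with $v\mid p$ has larger order than $\chi$ and $\chi'$. Then apply the first case along the chain $\chi',\chi'\eta,\chi\eta,\chi$. To find $\eta$, let $j$ be large and let $\ell$ be a prime factor of the cyclotomic value $\Phi_{p^j}(p)$, so that $p$ has order $p^j$ modulo $\ell$. Restrict to $G_F$ the square of a Dirichlet character modulo $\ell$ of maximal $p$-power order.

\emph{Step 2. The case $p=2$.}
Choose a CM quadratic extension of $F$ in which no prime above $2$ splits. By Step 1, we may assume that $\chi$ is the product of its character with a character of odd order. Take $H=H_\chi$ and $\Sigma=S_\infty\cup S_2$. Then $c\in G_v$ for all $v\in\Sigma$, so $\Psi$ consists of all odd characters and $1+c$ acts on $X_\Sigma$ as $2$. The snake lemma for $1+c$ on the sequence of Proposition~\ref{p:pres}(1) gives
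\[
|\nabla_\Sigma^{\Sigma'}(H)_-|=2^{|\Sigma_H|-1}|\Cl_\Sigma^{\Sigma'}(H)_-| .
\]
By Proposition~\ref{p:pres}(2), the left side has the same $2$-adic valuation as $\prod_{\alpha\text{ odd}}\Delta(\alpha)$. Lemma~\ref{l:cnf} now gives $\sum_{\alpha\text{ odd}}\delta(\alpha)=0$, so every term vanishes.

\emph{Step 3. The case of odd $p$.}
By Step 1, we may assume that $H=H_\chi$ has degree prime to $p$ over $F$. Choose $\Sigma'$ disjoint from $S_p$. For an odd character $\alpha$ of $G$, write $M(\alpha)$ for the base change of a module $M$ along the map $\Z[G]\to\cO$, $x\mapsto x(\alpha)$. Compute $\delta(\alpha)$ using $H_\alpha$ and the smallest possible $\Sigma$. The finite primes of $\Sigma$ are ramified for $\alpha$, so $L_{\Sigma,\Sigma'}(\alpha,0)=L_{S_\infty,\Sigma'}(\alpha,0)$. Since $p\nmid|G|$ and $\alpha$ does not occur in the divisors above $\Sigma$, we have
\[
\nabla_\Sigma^{\Sigma'}(H_\alpha)(\alpha)\cong\Cl_{S_\infty}^{\Sigma'}(H_\alpha)(\alpha)\cong\Cl_{S_\infty}^{\Sigma'}(H)(\alpha).
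\]
The direct sum of these modules over odd $\alpha$ is $\Cl_{S_\infty}^{\Sigma'}(H)_-\otimes\cO$. So Lemma~\ref{l:cnf} for $(S_\infty,\Sigma')$ again gives $\sum_{\alpha\text{ odd}}\delta(\alpha)=0$.
\end{proof}

\subsection{An Auxiliary Prime}

In proving Theorem~\ref{t:incl} we may assume that
\begin{equation}\label{e:sets}
S_\infty\subset\Sigma\subset S_\infty\cup S_p,\qquad\Sigma'\cap S_p=\emptyset .
\end{equation}
Indeed, deleting an unramified prime from $\Sigma$ removes the same Euler factor from $\Delta$ and $\Theta$, and can only enlarge $\Psi$. By Proposition~\ref{p:pres}(3), we may also add to $\Sigma'$ two primes of distinct residue characteristics other than $p$, and then delete from $\Sigma'$ the primes above $p$.

The following result is what Ribet's method provides. It is proved in \S\ref{s:ribet}.

\begin{theorem}\label{t:weak}
Assume \eqref{e:sets}. Let $\Pi$ be the Galois group over $F$ of the maximal pro-$p$ extension of $H$ unramified outside $\Sigma'\cup S_p$. Suppose that $\Pi$ is topologically generated by $s$ elements, and put $C=2^s+n+4$. Then $(\tau-1)^Cz\in R_\Psi$ for every $\tau\in G$.
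\end{theorem}

\begin{proof}[Proof of Theorem~\ref{t:incl}, assuming Theorem~\ref{t:weak}]
For odd $p$, take $\tau=c$. Now let $p=2$.

For a rational prime $q$, let $\Pi_q$ be defined like $\Pi$, but allowing ramification above $q$ as well. Put $S=S_\infty\cup S_2\cup\Sigma'\cup S_q$. By Kummer theory, the quadratic characters of $G_H$ unramified outside $S$ form a space of dimension at most $|S_H|+\dim_{\mathbf F_2}\Cl(H)[2]$. By Burnside's basis theorem, $\Pi_q$ is generated by that many elements together with lifts of the elements of $G$. At most $[H:\Q]$ primes of $H$ lie above $q$. Hence all the groups $\Pi_q$ are generated by a number $s$ of elements \emph{that does not depend on $q$}. Put $C=2^s+n+4$ and $m=2C$.

Choose $q$ that splits completely in $\Q(\mu_{2^{m+1}},2^{1/2^m})$, is unramified in $H/\Q$, and lies below no prime of $\Sigma'$. The subfield $L\subset\Q(\mu_q)$ of degree $2^m$ is real, and $2$ splits completely in it. So $H'=HL$ is a CM field, and $\Gal(H'/F)=G\times\langle\gamma\rangle$ with $\gamma$ of order $2^m$. The pair $(\Sigma,\Sigma'\cup S_q)$ is $2$-admissible for $H'$. The places of $\Sigma$ split completely in $FL$, so the character group ring for $H'$ is the group ring $R'=R_\Psi[\langle\gamma\rangle]$. Since $H'/H$ is a $2$-extension ramified only above $q$, the group $\Pi$ for $H'$ is $\Pi_q$.

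Let $z'\in R'[1/2]$ be the ratio for $H'$. Theorem~\ref{t:weak}, with $\tau=c$ and with $\tau=\gamma$, gives
\[
2^Cz'\in R',\qquad(\gamma-1)^Cz'\in R' .
\]
On the other hand,
\[
\N\langle\gamma\rangle=\prod_{j=0}^{m-1}(1+\gamma^{2^j})\in(2,\gamma-1)^{2C}\subset\bigl(2^C,(\gamma-1)^C\bigr).
\]
Therefore $\N\langle\gamma\rangle\cdot z'\in R'$. This element equals $\sum_iz_0\gamma^i$, where $z_0\in R_\Psi[1/2]$ is the image of $z'$ under $\gamma\mapsto1$. Hence $z_0\in R_\Psi$. By Lemma~\ref{l:change}(3) and Proposition~\ref{p:pres}(3), $z_0$ is a unit multiple of $z$.
\end{proof}

\section{Modular Forms}

Assume \eqref{e:sets}, and fix a component $R$ of $R_\Psi$. In this section $\chi$ runs over the characters belonging to $R$. Define
\[
\psi\colon G_F\lra R^*,\quad\psi(g)=g^{-1}=(\chi(g))_\chi,\qquad\theta=\Theta/2^n,\qquad\cP=S_p\setminus\Sigma .
\]
The element $\theta$ is invertible in $R[1/p]$. We do not assume that it lies in $R$. Our goal is the following.

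\begin{theorem}\label{t:data}
There exist a reduced $R$-algebra $\T$ that is finite and free over $\cO$, a surjection $\varphi\colon\T\to W$ onto a finite ring, and a continuous representation
\[
\rho=(\rho_\pi)_\pi\colon\Pi\lra\GL_2(\T\otimes_\cO\Qb)=\prod_{\pi\colon\T\to\Qb}\GL_2(\Qb)
\]
with the following properties.
\begin{enumerate}
\item The characteristic polynomial of $\rho(g)$ lies in $\T[X]$, and $\varphi$ maps it to $(X-1)(X-\psi(g))$.
\item For each $v\mid p$ there is a character $\xi_v\colon\cG_v\to\T^*$, and each $\rho_\pi$ contains a line $L_v$ on which $\cG_v$ acts by $\pi\circ\xi_v$. If $L_v$ is stable under $G_F$, then $G_F$ acts on $\rho_\pi/L_v$ by $\pi\circ\psi$.
\item For $v\in\Sigma\cap S_p$ we have $\varphi\circ\xi_v=\psi$ on $\cG_v$. For $v\in\cP$, the character $\varphi\circ\xi_v$ is unramified.
\item Put $\omega=\prod_{v\in\cP}(\varphi\circ\xi_v(\mathrm{Frob}_v)-1)$. If $y\in R$ and $\omega y=0$ in $W$, then $y\in\theta R$.
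\end{enumerate}
\end{theorem}

\subsection{Constant Terms}

Let $\A$ be the ring of finite adeles of $F$, and let $B\subset\GL_2$ be the upper triangular subgroup. For an ideal $\fn$, let $K(\fn)=\prod_vK_v$ be the group of matrices in $\GL_2(\widehat\cO_F)$ whose bottom row is congruent to $(0,1)$ modulo $\fn$. We regard Galois characters as idele class characters, with uniformizers $\varpi=\varpi_v$ corresponding to arithmetic Frobenius elements.

Let $M_k(\fn,\chi)$ be the space of Hilbert modular forms of parallel weight $k$, level $\fn$, and nebentypus $\chi$ \cite{shimura}. We view its elements as functions $f(\mathbf z,g)$, where $\mathbf z$ lies in a product of $n$ upper half planes and $g\in\GL_2(\A)/K(\fn)$. We use the unitary normalization, in which the center acts by $\chi$. With $\mathfrak d$ the different of $F$, we have
\[
f(\mathbf z,\diag(y,1))=|y|^{k/2}\Bigl(c_y(0,f)+\sum_{a\in F,\ a\gg0}c(ay\mathfrak d,f)e^{2\pi i\,\mathrm{Tr}(a\mathbf z)}\Bigr).
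\]
The series in parentheses are the $q$-expansions of $f$. The number $c_y(0,f)$ depends only on the narrow ideal class of $y$. We use the operators $T_\fq$ for $\fq\nmid\fn$, the operators $U_v$ for $v\mid\fn$, and the level raising operators $\iota_v$. The last two are
\[
U_vf(g)=\N v^{k/2-1}\sum_{b\bmod v}f\bigl(g\smat{\varpi}{b}{0}{1}\bigr),\qquad
\iota_vf(g)=\N v^{-k/2}f\bigl(g\smat{\varpi^{-1}}{0}{0}{1}\bigr).
\]
On coefficients we have $c(\fm,\iota_vf)=c(\fm/v,f)$ and
\begin{equation}\label{e:hecke}
c(\fm,T_\fq f)=c(\fm\fq,f)+\chi(\fq)\N\fq^{k-1}c(\fm/\fq,f),\qquad c(\fm,U_vf)=c(\fm v,f).
\end{equation}

The constant terms of $f$ at all cusps are recorded by the function $f^0(g)=\lim_{\mathbf z\to i\infty}f(\mathbf z,g)$. For finite order Hecke characters $\alpha,\beta$, let $I_k(\alpha,\beta)$ be the space of functions on $\GL_2(\A)/K(\fn)$ with
\[
\phi\bigl(\smat{a}{*}{0}{d}g\bigr)=\alpha(a)\beta(d)|a/d|^{k/2}\phi(g).
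\]
Left translation by the diagonal torus, twisted by $|a/d|^{-k/2}$, acts on $f^0$ through a finite group. Hence $f^0$ is uniquely a finite sum of elements of the spaces $I_k(\alpha,\beta)$. This decomposition commutes with the operators above, and $T_\fq$ acts on $I_k(\alpha,\beta)$ by $\alpha(\fq)+\beta(\fq)\N\fq^{k-1}$.

The \emph{$p$-unramified cusps} are those represented by the set
\[
\Omega=\{g\in\GL_2(\A):g_v\in B(F_v)K_v\text{ for all }v\mid p\}.
\]
It is stable under left multiplication by $B(\A)$, and under right multiplication by the matrices defining $T_\fq$ and $U_v$. The next result extends theorems of Hida and Chai.

\begin{theorem}[Silliman {\cite[Theorems 3 and 1]{silliman}}]\label{t:sil}
Let $p$ be any prime.
\begin{enumerate}
\item There is a form over $\Z_{(p)}$ of positive weight, level one, and trivial nebentypus whose $q$-expansions are congruent to $1$ modulo $p$.
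\item Let $R$ be a $\Z_{(p)}$-algebra, and let $\psi$ be an $R^*$-valued character of the narrow ray class group modulo $\fn$. For large $k$, every $\psi$-isotypic system of constant terms in $R$ at the $p$-unramified cusps comes from a form over $R$ of weight $k$, level $\fn$, and nebentypus $\psi$.
\end{enumerate}
\end{theorem}

We use (2) for our pair $(R,\psi)$ with $k$ odd, and for $(\Z_p,1)$ at level one with $k$ even. We need only systems supported on the cusps above $\infty$. For these the statement reads as follows. Given elements $a_y\in R$ indexed by the narrow class group, there is a family $Y=(Y_\chi)_\chi$ with $Y_\chi\in M_k(\fn,\chi)$ such that
\begin{equation}\label{e:Y}
c(\fm,Y)\in R,\qquad c_y(0,Y)=a_y,\qquad Y^0=0\ \text{ on }\ \Omega\setminus B(\A)K(\fn).
\end{equation}

We now fix the level $\fn$, supported on $\Sigma'\cup S_p$. At $v\mid p$, its exponent is any positive integer at least as large as the conductor exponent of every $\chi$. At $v\in\Sigma'$, its exponent is the larger of $1$ and the conductor exponent of $\chi$. This does not depend on $\chi$, since a character of $p$-power order is tame at $v$. Let $\phi_{k,\chi}\in I_k(1,\chi)$ be the function supported on $B(\A)K(\fn)$ with $\phi_{k,\chi}(1)=1$.

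The \emph{ordinary part} of a finite dimensional Hecke module is the sum of the generalized eigenspaces on which every $U_v$ with $v\mid p$ has a $p$-adic unit eigenvalue. The next lemma is a form of a result of \cite{dkct}.

\begin{lemma}\label{l:cusp}
Let $k\ge2$. An ordinary form $f\in M_k(\fn,\chi)$ with $f^0=0$ on $\Omega$ is cuspidal.
\end{lemma}

\begin{proof}
Otherwise some $I_k(\alpha,\beta)$ contains a nonzero $\phi$ that vanishes on $\Omega$ and is an eigenvector, with unit eigenvalue, of each $U_v$ with $v\mid p$. Choose $g$ with $\phi(g)\ne0$. We show that for any $v\mid p$ the value stays nonzero when $g_v$ is replaced by $1$. Doing this for each $v$ in turn gives a contradiction.

Regard $\phi$ as a function of $g_v$ alone, and suppose that $\phi(1)=0$. Then $\phi$ vanishes on $B(F_v)K_v$. By the Bruhat decomposition, $\Phi(x)=\phi\bigl(\smat{0}{1}{1}{x}\bigr)$ is a nonzero locally constant function on $F_v$ with compact support. A direct computation gives
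\[
(U_v\phi)\bigl(\smat{0}{1}{1}{x}\bigr)=\beta(\varpi)\N v^{k-1}\sum_{b\bmod v}\Phi\bigl((x+b)/\varpi\bigr).
\]
Taking $x$ with $|\Phi(x)|_p$ maximal shows that the eigenvalue of $U_v$ is not a unit.
\end{proof}

\subsection{Eisenstein Series}

For each $\chi$ there is an Eisenstein series $E_1(\chi)$ of weight one, nebentypus $\chi$, and level the conductor of $\chi$, such that
\[
\sum_\fm c(\fm,E_1(\chi))\N\fm^{-s}=\zeta_F(s)L(\chi,s),\qquad c_y(0,E_1(\chi))=2^{-n}L(\chi,0)+b_\chi\chi(y).
\]
Here $b_\chi\in\Q(\chi)$ is a constant, which is zero unless $\chi$ has conductor $1$; see \cite[Proposition 2.1]{ddp}. Define $E=(E_\chi)_\chi$ by
\[
E_\chi=\prod_{v\in\Sigma\cap S_p}(1-\chi(v)\iota_v)\prod_{v\in\Sigma'}(1-\chi(v)\N v\,\iota_v)\,E_1(\chi)\in M_1(\fn,\chi).
\]
The Dirichlet series of $E_\chi$ is $\zeta_F(s)L_{\Sigma,\Sigma'}(\chi,s)$.

\begin{lemma}\label{l:eis}
We have $c(\fm,E)\in R$ for all nonzero $\fm$. On $\Omega$ we have $E_\chi^0=\theta(\chi)\phi_{1,\chi}+\phi'$ for some $\phi'\in I_1(\chi,1)$.
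\end{lemma}

\begin{proof}
For integrality, only the Euler factors at $v\in\Sigma'$ need comment. The factor of $L_{\Sigma,\Sigma'}(\chi,s)$ there is $1+\sum_{j\ge1}(1-\N v)\chi(v)^j\N v^{-js}$. The tuple $((1-\N v)\chi(v)^j)_\chi$ is the image of $(1-\N v)e_v\sigma_v^{-j}$, so it lies in $R$ by (\ref{e:tame}).

The operator $T_\fq$ acts on $E_\chi$ by $1+\chi(\fq)$. By independence of characters, $E_\chi^0=\phi+\phi'$ with $\phi\in I_1(1,\chi)$ and $\phi'\in I_1(\chi,1)$. The same holds for $E_1(\chi)$, and the formula for $c_y(0,E_1(\chi))$ shows that its first summand has the value $2^{-n}L(\chi,0)$ at $1$. For any function $\phi_0$ with the left transformation law of $I_1(1,\chi)$, we have
\[
\iota_v\phi_0(g)=\phi_0(g)\ \text{ if }g_v=1,\qquad\iota_v\phi_0(g)=\chi(\varpi)^{-1}\N v^{-1}\phi_0(g)\ \text{ if }g_v=\smat{0}{1}{1}{0}.
\]
The first formula gives $\phi(1)=\theta(\chi)$.

It remains to show, for $v\in\Sigma'$, that $\phi(g)=0$ unless $g_v\in B(F_v)K_v$. If $\chi$ is unramified at $v$, then $v$ divides $\fn$ exactly once. The only other double coset is that of $\smat{0}{1}{1}{0}$, and the second formula shows that $\phi$ vanishes there.

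If $\chi$ has conductor exponent $e\ge1$ at $v$, the other double cosets are represented by $g_v=\smat{1}{0}{\varpi^j}{1}$ with $0\le j<e$. Choose a local unit $u\equiv1\pmod{\varpi^j}$ with $\chi(u)\ne1$. Right multiplication by $\smat{u}{(u-1)/\varpi^j}{0}{1}\in K_v$ multiplies the bottom row of $g_v$ by $u$. Hence $\phi(g)=\chi(u)\phi(g)$, and $\phi(g)=0$.
\end{proof}

We now raise the weight. Take a high even power of the form in Theorem~\ref{t:sil}(1), and correct it by $p$ times a level one form as in (\ref{e:Y}). This gives a level one form $V_0\equiv1\pmod p$ of even weight and trivial nebentypus, with $c_y(0,V_0)=1$ for all $y$. For a large integer $M$, put $V=V_0^{(p-1)p^M}$, and call its weight $k-1$. Then $V\equiv1\pmod{p^M}$, and $V^0$ is the element of $I_{k-1}(1,1)$ that equals $1$ on $\GL_2(\widehat\cO_F)$. The $p$-adic cyclotomic character $\epsilon$ satisfies $\epsilon^{k-1}\equiv1\pmod{p^M}$.

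Choose $M$ so large that $p^M$ and all the $p^Mc_y(0,E)$ lie in $\theta R$, and that (\ref{e:Y}) is available in weight $k$ and level $\fn$. Let $Y$ be as in (\ref{e:Y}) with all $a_y=1$, so that $Y_\chi^0=\phi_{k,\chi}$ on $\Omega$. Put
\[
f=EV-\theta Y .
\]
Since $\phi_{1,\chi}V^0=\phi_{k,\chi}$, Lemma~\ref{l:eis} gives:
\begin{gather}
c(\fm,f)\in c(\fm,E)+\theta R\quad\text{for all nonzero }\fm;\label{e:cong}\\
f_\chi^0\text{ agrees on }\Omega\text{ with an element of }I_k(\chi,1).\label{e:const}
\end{gather}

\subsection{Hecke Algebra}

Let $\cH$ be the polynomial ring over $R$ in symbols $T_\fq$ for $\fq\nmid\fn$ and $U_v$ for $v\mid p$. It acts on families of forms of weight $k$. By the formulas (\ref{e:hecke}), with $\psi$ in place of $\chi$, it also acts on sequences indexed by the nonzero ideals $\fm$ with values in any $R$-module. Let $\overline E$ be the sequence $(c(\fm,E))_\fm$ with values in $(R+\theta R)/\theta R$. Put
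\[
\T_0=\cH/\Ann(f),\qquad W=\cH/\Ann(\overline E).
\]
The forms in $\cH f$ have their coefficients $c(\fm,\cdot)$ in the lattice $R+\theta R$, and they are determined by finitely many of these coefficients. So $\T_0$ is finite and free over $\cO$. By (\ref{e:cong}), $W$ is a quotient of $\T_0$. It is killed by $p^M$, hence finite. The Euler product for $E$ shows that in $W$ we have
\begin{equation}\label{e:W}
T_\fq=1+\psi(\fq),\qquad U_v=1\ \ (v\in\Sigma\cap S_p),\qquad(U_v-1)(U_v-\psi(v))=0\ \ (v\in\cP).
\end{equation}
It also shows that $\prod_{v\in\cP}(U_v-\psi(v))\overline E$ has the value $1$ at $\fm=(1)$. So for $y\in R$,
\begin{equation}\label{e:double}
y\prod_{v\in\cP}(U_v-\psi(v))=0\text{ in }W\quad\Longrightarrow\quad y\in\theta R .
\end{equation}

Let $\T$ be the product of those local factors of $\T_0$ that have nonzero image in $W$, and let $\varphi\colon\T\to W$ be the resulting surjection. Its kernel lies in every maximal ideal of $\T$. By (\ref{e:W}), each $U_v$ is a unit in $W$, and hence in $\T$.

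\begin{lemma}\label{l:systems}
The ring $\T$ is reduced. Let $\pi\colon\T\to\Qb$ be an $\cO$-algebra homomorphism, and put $\chi=\pi\circ\psi$. Then either $\pi$ is the system of eigenvalues of an ordinary cusp form of nebentypus $\chi$, or $\chi$ is unramified above $p$ and
\begin{equation}\label{e:good}
\pi(T_\fq)=\chi(\fq)+\N\fq^{k-1},\qquad\pi(U_v)=\chi(v).
\end{equation}
\end{lemma}

\begin{proof}
Let $\cM_\chi$ be the ordinary part of the Hecke module over $\Qb$ generated by $f_\chi$. Then $\T\otimes_\cO\Qb$ acts faithfully on $\bigoplus_\chi\cM_\chi$. By (\ref{e:const}), restricting constant terms to $\Omega$ gives a Hecke equivariant map
\[
\cM_\chi\lra I_k(\chi,1)|_\Omega .
\]
Its kernel consists of cusp forms, by Lemma~\ref{l:cusp}. A function in the target is determined by its values at the $g$ with $g_v=1$ for all $v\mid p$. Evaluating there shows that the operators act by the scalars (\ref{e:good}). Since $\diag(u,1)\in K_v$ for every local unit $u$, it also shows that the target is zero unless $\chi$ is unramified above $p$.

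The operators act semisimply on ordinary cusp forms. Indeed, on the span of the oldforms coming from one newform, $T_\fq$ is a scalar. Since $k\ge2$, the minimal polynomial of $U_v$ there has at most one unit root, and that root is simple. Finally, the Eisenstein system (\ref{e:good}) does not occur in the cusp forms. So $\cM_\chi$ is semisimple, and $\T$ is reduced.
\end{proof}

\subsection{Galois Representation}

\begin{proof}[Proof of Theorem~\ref{t:data}]
For $v\mid p$, let $\eta_v\colon\cG_v\to\T^*$ be the unramified character with $\eta_v(\mathrm{Frob}_v)=U_v$. Put $\xi_v=\psi\epsilon^{k-1}\eta_v^{-1}$.

Suppose that $\pi$ is cuspidal. By \cite[Theorems 1 and 2]{wilesord} there is a continuous representation $\rho_\pi\colon G_F\to\GL_2(\Qb)$ with the following properties. It is unramified outside $\fn$, has determinant $\chi\epsilon^{k-1}$, and satisfies $\tr\rho_\pi(\mathrm{Frob}_\fq)=\pi(T_\fq)$. For $v\mid p$, its restriction to $\cG_v$ has the quotient $\pi\circ\eta_v$; we let $L_v$ be the kernel. Moreover $\rho_\pi$ is irreducible, by an argument of Ribet (see \cite{wilesord}).

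If $\pi$ is given by (\ref{e:good}), put $\rho_\pi=\epsilon^{k-1}\oplus\chi$ and let each $L_v$ be the first summand. In both cases (2) holds.

Since $\T$ is closed in $\T\otimes_\cO\Qb$, property (1) follows from (\ref{e:W}) and the \v{C}ebotarev theorem. As $\ker\varphi$ lies in every maximal ideal, (1) shows that the elements of $\rho_\pi(G_H)$ are residually unipotent. Thus $\rho(G_H)$ is a pro-$p$ group, and $\rho$ factors through $\Pi$. Finally, $\varphi\circ\xi_v$ is the image of $\psi\eta_v^{-1}$, and $\psi$ is unramified at $\cP$. So (3) follows from (\ref{e:W}), and (4) follows from (\ref{e:double}).
\end{proof}

\section{Construction of Ritter--Weiss Modules}\label{s:rw}

In this section we recall the definition of $\nabla_\Sigma^{\Sigma'}(H)$ and prove Propositions~\ref{p:pres} and~\ref{p:coc}. The arguments are standard ones for Tate sequences; compare \cite{rw} and \cite[Appendix A]{dk}.

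Let $C_H$ be the idele class group of $H$. Let $\cW$ be the Weil group of $H/F$, the extension of $G$ by $C_H$ given by the fundamental class. For a place $v$ of $F$, with chosen place $w$ of $H$ above it, let $\cW_v$ be the corresponding extension of $G_v$ by $H_w^*$. Class field theory \cite{at} provides maps
\[
\cW_v\lra\cW\lra\Gal(H^{\mathrm{ab}}/F)
\]
that extend the map $H_w^*\to C_H$ and the reciprocity map. The image of $\cW_v$ is dense in that of $\cG_v$.

Write $I(\cdot)$ for the augmentation ideal of an integral group ring, and put $\sV=I(\cW)/I(C_H)I(\cW)$. For any $G$-module $N$, the group $\Hom_G(\sV,N)$ is the group of $1$-cocycles $\cW\to N$. There is an exact sequence
\[
0\lra C_H\lra\sV\xrightarrow{\ \partial\ }\Z[G]\lra\Z\lra0
\]
representing the fundamental class, and $\sV$ is cohomologically trivial by Tate's theorem (see \cite{rw}). In the same way, $\cW_v$ gives a cohomologically trivial $G_v$-module $\sV_v$ with compatible maps to $\sV$ and $\Z[G_v]$.

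Let $(\Sigma,\Sigma')$ be any $p$-admissible pair. For a place $w\notin\Sigma_H$, define $U_w$ to be $\C^*$ if $w$ is infinite, the group of principal units if $w$ is a prime above $\Sigma'$, and $\cO_w^*$ otherwise. Consider the complex
\begin{equation}\label{e:cx}
A^0:=\bigoplus_{v\in\Sigma}\Ind_{G_v}^G\sV_v\times\prod_{w\notin\Sigma_H}U_w\lra\sV\oplus\Z[G]^\Sigma\lra\Z[G],
\end{equation}
where the second map is $(a,(y_v))\mapsto\partial a-\sum_vy_v$. Let $A^1$ be the kernel of that map. By definition,
\[
\nabla_\Sigma^{\Sigma'}(H)=\operatorname{coker}(A^0\to A^1).
\]
This is the definition of \cite[\S4.4]{dksw}, with empty auxiliary set. There $\C^*$ is replaced by $\C$, mapping onto it by the exponential, which does not change the cokernel. The choice of the maps $\sV_v\to\sV$ is immaterial, since any two are homotopic by the vanishing of $H^1(G_v,C_H)$.

Put $J=\prod_{w\in\Sigma_H}H_w^*\times\prod_{w\notin\Sigma_H}U_w$. Its image in $C_H$ is open, with quotient $\Cl_\Sigma^{\Sigma'}(H)$.

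\begin{proof}[Proof of Proposition~\ref{p:coc}]
The second map in (\ref{e:cx}) is a split surjection. So $\Hom_G(\nabla_\Sigma^{\Sigma'}(H),N)$ consists of the maps from the middle term to $N$ that kill $A^0$, modulo those that factor through $\Z[G]$. Write a map from the middle term as $(\kappa,(-x_v)_{v\in\Sigma})$, with $\kappa$ a cocycle on $\cW$. It kills $A^0$ exactly when $\kappa$ kills $\prod U_w$ and $\kappa(g)=(g-1)x_v$ on $\cW_v$ for each $v\in\Sigma$.

Such a $\kappa$ kills the image of $J$, so it comes from a continuous cocycle on $G_F$. Conversely, a continuous cocycle on $G_F$ factors through $\Gal(H^{\mathrm{ab}}/F)$ and pulls back to $\cW$. Let $N$ be a finite $p$-group. Then killing $U_w$ is automatic if $w$ lies above $\Sigma'\setminus S_p$. At the other places $w\notin\Sigma_H$, the extension $H/F$ is unramified, and killing $U_w$ means that $\kappa$ is unramified. We obtain $H^1_\cD(N)$. Finally, $\nabla_\Sigma^{\Sigma'}(H)$ is finitely generated because $C_H/J$ is finite, so its $p$-completion is $M_\cD$.
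\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:pres}]
The map $A^0\to A^1$ restricts to $J\to C_H$, which has kernel $\cO^*_{H,\Sigma,\Sigma'}$ and cokernel $\Cl_\Sigma^{\Sigma'}(H)$. The induced map on quotients is
\[
\bigoplus_{v\in\Sigma}\Ind_{G_v}^GI(G_v)\lra\ker(\Z[G]^\Sigma\to\Z).
\]
It is injective with cokernel $X_\Sigma$. The snake lemma gives (1), and shows that $\ker(A^0\to A^1)=\cO^*_{H,\Sigma,\Sigma'}$.

The module $A^1\cong\sV\oplus\Z[G]^{|\Sigma|-1}$ is cohomologically trivial. So is $A^0_p$, because $U_w$ is cohomologically trivial at unramified primes, and is a pro-$\ell$ group with $\ell\ne p$ at the ramified primes outside $\Sigma_H$. Choose a map $\Z_p[G]^r\to A^1_p$ that surjects onto $\nabla_\Sigma^{\Sigma'}(H)_p$, and let $P$ be its fiber product with $A^0_p$. There are exact sequences
\begin{gather*}
0\lra P\lra A^0_p\oplus\Z_p[G]^r\lra A^1_p\lra0,\\
0\lra(\cO^*_{H,\Sigma,\Sigma'})_p\lra P\lra\Z_p[G]^r\lra\nabla_\Sigma^{\Sigma'}(H)_p\lra0 .
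\end{gather*}
By the first, $P$ is cohomologically trivial. By the second, it is finitely generated and torsion-free over $\Z_p$. Hence $P$ is projective. By (1) and Dirichlet's unit theorem, $P\otimes\Q_p\cong\Q_p[G]^r$. Since $\Z_p[G]$ is a product of local rings, $P$ is free of rank $r$. This proves (2).

Adding $v$ to $\Sigma'$ replaces $A^0$ by a submodule with quotient $(\cO_H/v\cO_H)^*\cong\Z[G]/(\sigma_v-\N v)$. Use one map $\Z_p[G]^r\to A^1_p$ for both pairs. The resulting free modules $P'\subset P$ satisfy $P/P'\cong\Z_p[G]/(\sigma_v-\N v)$. So the inclusion has determinant $\sigma_v-\N v$ up to a unit, which proves (3).

For (4), enlarge $U_w=\cO_w^*$ to $H_w^*$ for $w\mid\fp$. This replaces $A^0$ by $A^0\oplus\Z[G]\varpi$, where $\varpi$ is a uniformizer at $\fP$, and the kernel of the map to $A^1$ becomes $\cO^*_{H,\Sigma\cup\{\fp\},\Sigma'}$. The fiber product becomes an extension of $\Z_p[G]\varpi$ by $P$. Let $y\in\Z_p[G]^r$ be the image of a lift of $\varpi$. Its class in $\nabla_\Sigma^{\Sigma'}(H)_p$ comes from $C_H$, so it vanishes in $(X_\Sigma)_p$.
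\end{proof}

\section{Ribet's Lemma}\label{s:ribet}

It remains to prove Theorem~\ref{t:weak}. We follow the classical argument of \cite{mw,wiles}, with local conditions treated as in \cite[\S9]{dk}, but we never divide by $\psi(\tau)-1$.

Fix a component $R$, and let $\T,\varphi,W,\rho$ be as in Theorem~\ref{t:data}. Lift $\tau$ to $G_F$ and put $\nu=1-\psi(\tau)$. Let $\cD$ consist of the groups $\cG_v$ for $v\in\Sigma\cap S_p$ together with the closed subgroup generated by $\tau$.

\begin{prop}\label{p:ribet}
The image of $\Fitt(M_\cD)$ in $W$ is killed by $\nu^{2^s+n+3}\,\omega$.
\end{prop}

\begin{proof}
\emph{Step 1. Generators.}
Let $g_1,\dots,g_s$ generate $\Pi$ topologically. Consider the $\T$-span of the $2^s$ matrices $\rho(g_{i_1}\cdots g_{i_j})$ with $j\ge0$ and $i_1<\dots<i_j$. For $2\times2$ matrices we have
\[
x^2=\tr(x)x-\det(x),\qquad xy+yx=\tr(x)y+\tr(y)x+\tr(xy)-\tr(x)\tr(y).
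\]
These identities show that the span is a ring containing the $\rho(g_i)^{\pm1}$. It is compact, so it contains $\rho(\Pi)$.

\emph{Step 2. Diagonalizing $\rho(\tau)$.}
Put
\[
\T'=\T[\lambda]/(\lambda^2-\tr\rho(\tau)\lambda+\det\rho(\tau)),\qquad\mu=\tr\rho(\tau)-\lambda,\qquad h=(\lambda-\mu)^2(\lambda-\psi(\tau)).
\]
By Theorem~\ref{t:data}(1), $\varphi$ extends to $\T'$ with $\varphi(\lambda)=1$. Then $\varphi(\mu)=\psi(\tau)$, $\varphi(\lambda-\mu)=\nu$, and $\varphi(h)=\nu^3$.

The ring $\T'\otimes_\cO\Qb$ is a product of copies of $\Qb$ and of rings of dual numbers, and the discriminant $(\lambda-\mu)^2$ vanishes in the latter. Let $K$ be the product of the factors in which $h\ne0$. It is a product of fields, and $h$ kills the kernel of $\T'\to K$.

Over $K$, choose a basis $e_1,e_2$ in which $\rho(\tau)=\diag(\lambda,\mu)$, and write $\rho(g)=\smat{a(g)}{b(g)}{*}{d(g)}$. Then
\begin{equation}\label{e:ad}
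(\lambda-\mu)a(g)=\tr\rho(\tau g)-\mu\tr\rho(g),\qquad(\lambda-\mu)d(g)=\lambda\tr\rho(g)-\tr\rho(\tau g).
\end{equation}
The right sides come from elements of $\T'$ whose images under $\varphi$ are $\nu$ and $\nu\psi(g)$, respectively.

\emph{Step 3. A nearly faithful module.}
We define elements $x_v\in K$ for $v\mid p$, one factor of $K$ at a time.
\begin{itemize}
\item Suppose that no line $L_v$ is spanned by $e_1$. Define $x_v$ by the condition $x_ve_1+e_2\in L_v$. The elements $b(g)$ and $x_v$ are not all zero in this factor. For otherwise $L_v$ would be spanned by $e_2$ and stable under $G_F$. Theorem~\ref{t:data}(2) would then give $\lambda=\psi(\tau)$, contrary to $h\ne0$.
\item Suppose that some $L_{v_0}$ is spanned by $e_1$, so that $a=\xi_{v_0}$ on $\cG_{v_0}$. In this factor, replace the function $b$ by $0$. Put $x_{v_0}=1$, and $x_v=0$ for $v\ne v_0$.
\end{itemize}
In both cases $b(g)$ is a $\T$-linear function of $\rho(g)$, we have $b(1)=b(\tau)=0$, and
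\begin{equation}\label{e:b}
b(gg')=a(g)b(g')+d(g')b(g),\qquad b(g)=(\xi_v(g)-a(g))x_v\quad(g\in\cG_v).
\end{equation}
Let $\mathcal B\subset K$ be the $\T'$-module generated by all the $b(g)$ and $x_v$. By Step 1, it is generated by $2^s$ values of $b$ and the elements $x_v$, of which there are at most $n$. It has nonzero image in every factor of $K$, so $h$ kills its annihilator. The finite $W$-module $N=\mathcal B\otimes_{\T'}W$ therefore satisfies
\begin{equation}\label{e:faithful}
\nu^3\Fitt_W(N)=0 .
\end{equation}

\emph{Step 4. The cocycle.}
The map $\Z_p[G]\to R\to W$ makes $N$ a $\Z_p[G]$-module, on which $g$ acts by $\psi(g)^{-1}$. Define
\[
\kappa(g)=\nu\,\psi(g)^{-1}b(g)\in N .
\]
This function is continuous, because $\rho$ is continuous and takes values in the finitely generated $\Z_p$-module of Step 1. Multiply (\ref{e:b}) by $\lambda-\mu$, so that all coefficients come from $\T'$ by (\ref{e:ad}), and pass to $N$. We obtain
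\[
\kappa(gg')=\kappa(g)+g\kappa(g'),\qquad\kappa(g)=\psi(g)^{-1}(\varphi\circ\xi_v(g)-1)\,\nu x_v\quad(g\in\cG_v).
\]
So $\kappa$ is a cocycle with $\kappa(\tau)=0$. It factors through $\Pi$, so it is unramified outside $\Sigma'\cup S_p$. By Theorem~\ref{t:data}(3), it is also unramified at $\cP$, and for $v\in\Sigma\cap S_p$ it satisfies $\kappa(g)=(g-1)(-\nu x_v)$ on $\cG_v$.

Thus $\kappa$, the elements $-\nu x_v$ for $v\in\Sigma\cap S_p$, and the element $0$ for $\tau$ define a map $M_\cD\to N$. Let $N_0$ be the $W$-span of its image, so that $\Fitt(M_\cD)W\subset\Fitt_W(N_0)$. Taking for $i_0$ the index of $\tau$, we see that $N_0$ contains
\[
\nu b(g)\ \ (g\in G_F),\qquad\nu x_v\ \ (v\in\Sigma\cap S_p),\qquad(\varphi\circ\xi_v(\mathrm{Frob}_v)-1)\,\nu x_v\ \ (v\in\cP).
\]
These give a diagonal matrix of relations on our generators of $N/N_0$. Hence $\nu^{2^s+n}\omega\in\Fitt_W(N/N_0)$, and
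\[
\nu^{2^s+n}\omega\,\Fitt(M_\cD)W\subset\Fitt_W(N/N_0)\Fitt_W(N_0)\subset\Fitt_W(N).
\]
The proposition follows from (\ref{e:faithful}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:weak}]
Proposition~\ref{p:ribet} and Theorem~\ref{t:data}(4) give
\[
\nu^{2^s+n+3}\Fitt(M_\cD)R\subset\theta R .
\]
Adjoining the $n$ real decomposition groups to $\cD$ gives the same family as adjoining the group generated by $\tau$ to $(\cG_v)_{v\in\Sigma}$. By Lemma~\ref{l:change}(1) and Proposition~\ref{p:coc}, this yields
\[
2^n\Fitt(M_\cD)R=(\tau-1)\Delta R .
\]
Since $\nu=\tau^{-1}(\tau-1)$ and $2^n\theta=\Theta$, we conclude that $(\tau-1)^{2^s+n+4}\Delta\in\Theta R$ for every component $R$.
\end{proof}

This completes the proof of Theorem~\ref{t:incl}, and hence of Theorems~\ref{t:main} and~\ref{t:bs}.

\end{document}
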